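# Mean Flow and Wavenumber Selection in Rayleigh-Bénard Convection: Closed-Form Solutions for Ramped Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convection rolls bounded by a gradual ramp in plate separation are studied analytically, near threshold and at large aspect ratio. The mean flow and the full two-dimensional wavenumber field are obtained in closed form for an arbitrary radial ramp. The mean flow in the bulk is found to be a pure strain that is due entirely to the sidewall and the thinning of the subcritical layer. A second effect, acting within the ramp, makes the wavenumber vary along the rolls. As a result no radial ramp selects a unique bulk wavenumber in the presence of mean flow, however large the cell. Sharp bounds on the wavenumber are given, and the one radial geometry without mean flow is identified. For a paraboloidal ramp the growth rates of the bending modes are calculated explicitly. For an elliptical ramp an exact time dependent solution shows that the mean flow turns the rolls parallel to the short axis.

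## I. Introduction

Rayleigh-Bénard convection is a standard setting for asking how a nonequilibrium pattern chooses its wavelength [1]. A slow spatial ramp gives one of the simplest answers. If the layer passes gradually from supercritical to subcritical conditions, two-dimensional rolls take the unique bulk wavenumber $k_c+\alpha\epsilon_0$ [2–4]. Here $\epsilon_0$ is the reduced Rayleigh number in the bulk, $k_c=3.117$, and $\alpha$ depends on the fluid and the type of ramp.

Experiments in a cylinder with a radial ramp found instead a strongly nonuniform wavenumber [5]. Paul, Cross and Fischer [6], and Paul, Chiam, Cross, Fischer and Greenside [7], showed that the amplitude gradient on the ramp drives a mean flow that compresses the rolls. These are the closest earlier works. They derived the vorticity source, took the resistance to the flow to be uniform, and obtained the flow from a Bessel series. The wavenumber was related to the flow only along one diameter of the unramped region. Its value at the center, its variation along the rolls, and the stability of the state were not calculated.

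In this paper we solve for the flow and the phase together, through the ramp and over the whole pattern, to first order in $\epsilon_0$. The main result is the wavenumber field given by Eqs. (18)–(20). We then solve two dynamical problems in the same limit.

We use the mean flow theory of Refs. [8–10] and the selection argument of Ref. [2]. Explicit phase and mean flow fields for unramped cylinders are due to Pocheau [11], and the importance of a permeable outer annulus was shown by Daviaud and Pocheau [12]. The two-dimensional stability of rolls on a ramp was studied with amplitude equations in Ref. [13]. The polynomial methods of Sec. IV are borrowed from the theory of gravitating ellipsoids [14].

The reduction in Sec. II is a formal asymptotic expansion of the kind usual in phase dynamics. The later sections solve the reduced equations exactly, except where a further limit is stated.

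## II. Equations for Ramped Geometries

The fluid obeys the Boussinesq equations,

$$
\sigma^{-1}(\partial_t+\vec u\cdot\nabla)\vec u=-\nabla p+RT\hat z+\nabla^2\vec u,\qquad
(\partial_t+\vec u\cdot\nabla)T=\nabla^2T,\qquad \nabla\cdot\vec u=0, \tag{1}
$$

with Prandtl number $\sigma$ and Rayleigh number $R$. The plates are no-slip, with $T=1$ at $z=0$ and $T=0$ at $z=h(x,y)$, and $h=1$ at the center. The local reduced Rayleigh number is $\epsilon=(1+\epsilon_0)h^3-1$. We define $f=\epsilon/\epsilon_0$ in the convecting region $\epsilon>0$, and $f=0$ outside it. From now on $\nabla$ is horizontal.

Let $\Gamma$ be the horizontal scale of the ramp. We take $\Gamma\to\infty$ and then $\epsilon_0\to0$, keeping the shape of $f$ fixed. In particular $\epsilon_0\Gamma^2\gg1$, so the amplitude follows the ramp except in a layer of negligible width at the edge. The depth is $1-O(\epsilon_0)$ where there are rolls, but may decrease by any amount farther out.

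For rolls of phase $\Theta$, wavevector $\vec k=\nabla\Theta=k\hat n$ and amplitude $A$, the equations near threshold in a uniform layer are [1,9,10]

$$
\partial_t\Theta+\vec k\cdot\vec U=D|A|^{-2}\,\nabla\cdot\left[|A|^2(k-k_c)\hat n\right], \tag{2}
$$

$$
\vec U=-\gamma\vec k\,\nabla\cdot(\vec k|A|^2)-\nabla p_o,\qquad \nabla\cdot\vec U=0, \tag{3}
$$

with $g_o|A|^2=\epsilon-\xi_o^2(k-k_c)^2$ and $D=\xi_o^2/\tau_o$. The advecting flow $\vec U$ is a fixed multiple of the volume flux. The coefficients, as quoted in Ref. [7], are

$$
\xi_o^2=0.148,\qquad \tau_o^{-1}=\frac{19.65\,\sigma}{\sigma+0.5117},\qquad \gamma=\frac{0.42(\sigma+0.34)}{\sigma(\sigma+0.51)},
$$

and $g_o=0.6995-0.0047\sigma^{-1}+0.0083\sigma^{-2}$.

On a ramp $k-k_c$ is replaced by $kh-k_c$. This will be $O(\epsilon_0)$, so $|A|^2=\epsilon/g_o$ to leading order and the right side of Eq. (2) is $O(\epsilon_0/\Gamma)$. Every other term of this size must be retained.

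At first order in gradients, a term in the phase equation is a scalar that is odd under $\Theta\to-\Theta$. The amplitude is slaved and $\nabla\times\vec k=0$, so the only possibilities are $\hat n\cdot\nabla k$, $\hat n\cdot\nabla\epsilon$ and $\nabla\cdot\hat n$. Corrections to the coefficient of the first contribute at order $\epsilon_0^2/\Gamma$. Two terms remain, which we write as

$$
-2D\alpha\,\hat n\cdot\nabla\epsilon-D\alpha_f\,\epsilon\,\nabla\cdot\hat n .
$$

The first includes advection by the vertical counterflow that a ramp drives [6]. Setting $\mu=kh-k_c-\alpha\epsilon$ and using $f^{-1}\nabla\cdot(f\epsilon\hat n)=2\hat n\cdot\nabla\epsilon+\epsilon\nabla\cdot\hat n$ gives

$$
\partial_t\Theta+\vec k\cdot\vec U=Df^{-1}\nabla\cdot(f\mu\hat n)+D(\alpha-\alpha_f)\,\epsilon\,\nabla\cdot\hat n . \tag{4}
$$

A bounded wavenumber requires $f\mu=0$ at the edge of the convecting region [2].

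Two cases without mean flow identify the constants. Stationary two-dimensional rolls have $\mu=0$, so $\alpha$ is the ramp coefficient of Refs. [2–4]. Concentric rolls in a uniform layer have $k=k_c+\alpha_f\epsilon$, so $\alpha_f$ is the coefficient for selection by a focus [15]. We will not need the value of either.

The ramp also enters the mean flow equation. In the conducting state $T=1-z/h$, the pressure is $P(x,y)+R(z-z^2/2h)$, and

$$
\partial_z^2\vec u_\perp=\nabla P+\frac{Rz^2}{2h^2}\nabla h .
$$

Multiplying by $z(h-z)/2$ and integrating gives

$$
\int_0^h\vec u_\perp\,dz=-\frac{h^3}{12}\nabla\left(P+\frac{3Rh}{20}\right). \tag{5}
$$

The thermal forcing of the flux is therefore absorbed into the pressure, and the subcritical layer has mobility $h^3$. In the convecting region, changes of mobility and forces proportional to $|A|^2\nabla h$ affect $\vec U$ only at order $\epsilon_0^2/\Gamma$.

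We now measure $\vec U$ and $\partial_t$ in units of $\gamma k_c^2\epsilon_0/g_o$, write $\Theta=k_cS+O(\epsilon_0\Gamma)$, and define $\lambda$ by

$$
kh=k_c+\alpha\epsilon+K\epsilon_0\frac{\lambda}{f},\qquad K=\frac{\gamma k_c^3}{g_oD}. \tag{6}
$$

With $\beta=(\alpha-\alpha_f)/K$, the leading order problem in the convecting region is

$$
\hat n=\nabla S,\qquad|\hat n|=1, \tag{7}
$$

$$
f(\partial_tS+\hat n\cdot\vec U)=\nabla\cdot(\lambda\hat n)+\beta f^2\,\nabla\cdot\hat n, \tag{8}
$$

$$
\vec U=-\hat n\,\nabla\cdot(f\hat n)-\nabla p_o, \tag{9}
$$

with $\lambda=0$ at the edge. Outside this region $\vec U=-h^3\nabla p_o$. The flow is divergence free everywhere and has no normal component at the sidewall. The coupling is strong in gases: $K\approx9.9$ at $\sigma=0.87$, the Prandtl number of Refs. [5,6].

## III. Role of mean flow in wavenumber selection

Consider a radial ramp with critical radius $r_c$ and sidewall radius $r_1$. The bulk, $r\le r_0$, has $f=1$. The profile $f(r)$ is continuous, piecewise smooth and positive for $r<r_c$, but otherwise arbitrary. We assume $h'\le0$ for $r>r_c$, and write $\vec U=(\partial_y\zeta,-\partial_x\zeta)$.

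We first eliminate the subcritical annulus. There $\nabla\cdot(h^{-3}\nabla\zeta)=0$, so an angular harmonic $\zeta=Y(r)e^{im\theta}$, with $m\ge1$, satisfies

$$
(rh^{-3}Y')'=m^2h^{-3}Y/r,\qquad Y(r_1)=0 .
$$

This implies $Y'/Y<0$ for $r<r_1$. We may therefore set $rY'/Y=-m(1+\rho)/(1-\rho)$, with $|\rho|<1$ inside the wall. Substitution gives

$$
\rho'=\frac{2m}{r}\rho+\frac32(1-\rho^2)\frac{h'}{h},\qquad\rho(r_1)=1 . \tag{10}
$$

Let $\rho_m$ denote the value at $r_c$. Continuity of flux and pressure requires each harmonic just outside the rolls to be proportional to

$$
\left[(r_c/r)^m-\rho_m(r/r_c)^m\right]e^{im\theta}. \tag{11}
$$

Thus $\rho_m$ is a reflection coefficient. Integrating Eq. (10) gives

$$
\rho_m=\left(\frac{r_c}{r_1}\right)^{2m}+\frac32\int_{r_c}^{r_1}\left(\frac{r_c}{r}\right)^{2m}(1-\rho^2)\frac{|h'|}{h}\,dr . \tag{12}
$$

The first term comes from the wall. The second comes from the thinning of the layer and is absent from the calculation of Refs. [6,7]. A level annulus with a distant wall has $\rho_m=0$, and we call this an open layer.

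The difference $\Delta$ between the solutions of Eq. (10) for $m$ and $m+1$ obeys a linear equation $\Delta'=a(r)\Delta-2\rho/r$, with $\rho>0$ and $\Delta(r_1)=0$. Hence $\Delta\ge0$, and

$$
1\ge\rho_2\ge\rho_3\ge\dots\ge0 . \tag{13}
$$

Now take $\hat n=\hat x$. The curl of Eq. (9) is $\nabla^2\zeta=-\partial_x\partial_yf$, which is the source found in Refs. [6,7]. In an open layer its solution is $\zeta=-\partial_x\partial_y\Phi$, where $\Phi$ is the logarithmic potential of $f$, so that $\nabla^2\Phi=f$. Define

$$
\bar f(r)=\frac{2}{r^2}\int_0^rf(s)\,s\,ds,\qquad v=\bar f-f,\qquad \bar f_c=\bar f(r_c),
$$

and note that $\bar f'=-2v/r$. Since $\Phi'=r\bar f/2$, we have $-\partial_x\partial_y\Phi=xy\,v/r^2$. Outside the rolls this is $\frac12\bar f_c(r_c/r)^2\sin2\theta$. Adding its reflection according to Eq. (11) gives, for $r\le r_c$,

$$
\zeta=xy\,Z(r),\qquad Z=\frac{v}{r^2}-B,\qquad B=\frac{\rho_2\bar f_c}{r_c^2}. \tag{14}
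$$

For a level annulus this is the sum of the Bessel series of Refs. [6,7].

In the bulk $v=0$, and the flow is exactly the pure strain

$$
\vec U=B\,(-x,\,y),\qquad B=\frac{\rho_2}{\pi r_c^4}\int f\,dA . \tag{15}
$$

The profile enters only through $\int f\,dA$, which measures the total convective heat flow. In an open layer the bulk flow vanishes: the vorticity on the ramp cancels in the interior, as in Newton's shell theorem. The compressing bulk flow is entirely a reflection from the subcritical annulus.

Equation (14) holds for any radial $|A|^2$, including the nonadiabatic profiles used in Refs. [6,7]. Those works neglected the angular dependence that nonadiabaticity introduces, and its effect at the center can also be found. Let $f(r,\theta)$ be any scaled $|A|^2$ that is constant near the origin and negligible beyond $r_c$. Two derivatives raise the order of each exterior multipole of $\Phi$ by two, so only the monopole produces a reflected strain at the origin. Using $\partial_x^2\partial_y^2\ln r=6r^{-4}\cos4\theta$ for the direct part gives

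$$
-\partial_xU_x(0)=\frac1\pi\int_0^{r_c}r\,dr\int_0^{2\pi}d\theta\,f\left(\frac{\rho_2}{r_c^4}+\frac{3\cos4\theta}{r^4}\right). \tag{16}
$$

Of all the neglected harmonics, only $\cos4\theta$ contributes.

We return to the adiabatic limit and calculate the wavenumber. For stationary rolls Eq. (8) becomes

$$
\partial_x\lambda=fU_x,\qquad U_x=x\left(Z+y^2Z'/r\right). \tag{17}
$$

The right side is odd in $x$, so $\lambda$ can vanish at both ends of every chord $y=\text{const}$. Integrating inward from the edge with $x\,dx=r\,dr$ gives

$$
\boxed{\;\lambda(x,y)=-\int_r^{r_c}f(s)\left[sZ(s)+y^2Z'(s)\right]ds\;} \tag{18}
$$

Together with Eq. (6), this determines the wavenumber throughout the pattern.

The solution is self-consistent. It changes the phase by $O(\epsilon_0\Gamma)$ and so tilts the rolls by $O(\epsilon_0)$. The mean flow driven by the resulting curvature is smaller than Eq. (14) by a factor of order $\epsilon_0$. Also $\lambda=O(f^2)$ at an edge where $f'\ne0$, so $\mu$ remains of the order of the local $\epsilon$.

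In the bulk $Z=-B$, and the wavenumber is a quadratic function of position:

$$
\boxed{\;k=k_c+\alpha\epsilon_0+K\epsilon_0\left[\lambda_0-\frac B2(x^2+y^2)-Qy^2\right]\;} \tag{19}
$$

where

$$
\lambda_0=\frac{\rho_2\bar f_c^{\,2}}{2}-\int_0^{r_c}\frac{fv}{s}\,ds,\qquad Q=3\int_0^\infty\frac{v^2}{s^3}\,ds . \tag{20}
$$

To obtain this form of $Q$, integrate by parts and use $-f'=v'+2v/s$:

$$
Q=\int_0^{r_c}fZ'\,ds=\int_0^\infty(-f')\frac{v}{s^2}\,ds
=\int_0^\infty\left(\frac{vv'}{s^2}+\frac{2v^2}{s^3}\right)ds .
$$

One more integration by parts gives Eq. (20).

The coefficient $Q$ is positive for every profile and does not depend on the annulus. For $s>r_c$ we have $v=\bar f_cr_c^2/s^2$, so $Q\ge\bar f_c^{\,2}/2r_c^2$. Since $\bar f_c\ge r_0^2/r_c^2$,

$$
k(r_0,0)-k(0,r_0)=K\epsilon_0Qr_0^2\;\ge\;\frac{K\epsilon_0}{2}\left(\frac{r_0}{r_c}\right)^6 . \tag{21}
$$

*No radial ramp with a flat bulk selects a unique wavenumber when $K>0$.* The spread is of the same order in $\epsilon_0$ as the selected shift $\alpha\epsilon_0$. It is unchanged when the whole cell is enlarged, and it persists in an open layer, where there is no bulk flow.

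The contours of Eq. (19) are ellipses with axis ratio $(1+2Q/B)^{1/2}$. The region of large wavenumber is therefore elongated *perpendicular* to the roll axes. This is the orientation seen in the experiment of Ref. [5] at its larger values of $\epsilon_0$, as described in Ref. [6].

For a monotone ramp the shift obeys sharp bounds. In this case $v\ge0$ and $\bar f_c\le1$, so $\lambda\le\lambda_0\le1/2$ in the bulk. For the lower bound, the contribution of $B$ to Eq. (18) is nonnegative and may be dropped. The integrand $-f'v/s^2$ of $Q$ is nonnegative and is supported in $s\ge r_0\ge|y|$. Hence

$$
-\lambda\le\int\frac{fv}{s}\,ds+\int(-f')v\,ds=\int\frac{fv}{s}\,ds+\int fv'\,ds=\frac12-\int\frac{fv}{s}\,ds\le\frac12 .
$$

Throughout the bulk, therefore,

$$
|k-k_c-\alpha\epsilon_0|\le K\epsilon_0/2 . \tag{22}
$$

If the ramp is narrow compared with the radius, so that $r_c\to r_0$ after the limits of Sec. II, all dependence on its profile disappears:

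$$
k=k_c+\alpha\epsilon_0+\frac{K\epsilon_0}{2r_0^2}\left[\rho_2(r_0^2-r^2)-y^2\right]. \tag{23}
$$

For $\rho_2\to1$ this attains both bounds in Eq. (22). The total spread is then $K\epsilon_0$, or about $10\epsilon_0$ at $\sigma=0.87$.

The $y^2$ term has a local explanation that applies to any smooth texture and any planform. Let $\nu$ be the outward coordinate across a narrow ramp, and let $\chi$ be the angle between $\hat n$ and the normal. The pressure balances the large normal force in Eq. (9). The tangential force drives a jet along the ramp with velocity $-\sin\chi\cos\chi\,\partial_\nu f$. The dominant terms of Eq. (8) are then

$$
\cos\chi\,\partial_\nu\lambda=-f\sin^2\chi\cos\chi\,\partial_\nu f .
$$

For $\cos\chi\ne0$ this gives $\lambda=-\frac12f^2\sin^2\chi$. At the inner side of the ramp,

$$
k=k_c+\left(\alpha-\tfrac12K\sin^2\chi\right)\epsilon_0 . \tag{24}
$$

The classical selection rule thus holds at a narrow ramp only where the rolls are parallel to it. Equation (24) agrees with Eq. (23) at $r=r_0$, where $\chi=\theta$.

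The average shift over the pattern, weighted by $|A|^2$, follows from a sum rule. Equation (17) gives

$$
\int\lambda\,dA=-\int xfU_x\,dA=-\frac\pi4\int_0^{r_c} f\,(r^4Z)'\,dr .
$$

Using $(r^2v)'=-r^2f'$ we find

$$
\frac{\int f\mu\,dA}{\int f\,dA}=K\epsilon_0\,\frac{4B\int fr^2\,dA-\int f^2\,dA}{8\int f\,dA}. \tag{25}
$$

In an open layer the mean flow *lowers* this average for every profile. For a narrow ramp the shift is $K\epsilon_0(2\rho_2-1)/8$, so there is net compression only when $\rho_2>1/2$.

Finally, we ask whether the mean flow can be removed by design, allowing profiles with no flat bulk. The condition $Z\equiv0$ means $v=Br^2$. This gives $\bar f=1-Br^2$ and $f=1-2Br^2$. Requiring $f(r_c)=0$ gives $B=1/2r_c^2$ and $\bar f_c=1/2$, and hence $\rho_2=1$. The only radial geometry in which straight rolls drive no mean flow is therefore the paraboloid $f=1-r^2/r_c^2$ with the sidewall at the critical radius.

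## IV. Role of mean flow in pattern dynamics

The stability of straight rolls can be calculated explicitly for a paraboloid surrounded by any annulus of the kind considered above. Set $r_c=1$ and $f=1-r^2$. Equations (14) and (18) reduce to

$$
Z=\tfrac12(1-\rho_2),\qquad \vec U=Z\,(x,-y),\qquad\lambda=-\tfrac14Zf^2 .
$$

Perturb the phase as $S=x+\psi$. To linear order Eq. (7) requires $\psi=\psi(y,t)$. With $q=f\psi'$, the perturbed force in Eq. (9) is $-(\partial_yq,\partial_xq)$, so

$$
\nabla^2\zeta_1=(\partial_x^2-\partial_y^2)q,\qquad U_{1x}=\partial_y\zeta_1 . \tag{26}
$$

Integrating the linearized Eq. (8) along a chord removes the perturbation of $\lambda$, which vanishes at both ends. The result is

$$
\partial_t\psi=-\langle U_{1x}\rangle+2Zy\psi'+\frac45\left(\beta-\frac Z4\right)(1-y^2)\psi'' , \tag{27}
$$

where the chord average, weighted by $f$, is

$$
\langle g\rangle=\frac34\int_{-1}^1(1-\eta^2)\,g\!\left(\eta\sqrt{1-y^2},\,y\right)d\eta .
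$$

The displacements $\psi=1$ and $\psi=y$ are neutral, being a translation and a rotation of the rolls.

We now show that Eq. (27) maps $\psi=y^j$, for $j\ge2$, to a polynomial of degree at most $j$, and we compute the leading coefficient. We use the following rule. If $g$ is a polynomial of degree $j$, even in $x$, then $\langle g\rangle$ is a polynomial of degree at most $j$. Its $y^j$ coefficient is

$$
\frac34\int_{-1}^1(1-\eta^2)\,g_j(i\eta,1)\,d\eta, \tag{28}
$$

where $g_j$ is the homogeneous part of degree $j$. This follows by replacing $1-y^2$ with $-y^2$.

The direct part of $U_{1x}$ is $(2\partial_x^2-\nabla^2)$ applied to the logarithmic potential of $\partial_yq$. Put $w=x+iy$. Inside the disk, the potential of $w^l\bar w^m$ is

$$
\frac{w^{l+1}\bar w^{m+1}}{4(l+1)(m+1)}
$$

plus a harmonic polynomial of degree $|l-m|$. The potential of $\partial_yq$ is therefore a polynomial whose leading part $W$ has degree $j+2$ and is divisible by $r^2$. It satisfies

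$$
\nabla^2W=-j\left[2y^j+(j-1)r^2y^{j-2}\right].
$$

Let $V(\eta)=W(i\eta,1)$. Then $V(\pm1)=0$, and

$$
-(1-\eta^2)V''-2(j+1)\eta V'+(j+1)(j+2)V=-j\left[2+(j-1)(1-\eta^2)\right].
$$

Integrating over $[-1,1]$ gives

$$
(j+2)(j+3)\int V\,d\eta=-\tfrac43j(j+2).
$$

By Eq. (28), the term $2\partial_x^2W$ contributes $-\frac32\int(1-\eta^2)V''d\eta=3\int V\,d\eta$. Adding the contribution of $-\nabla^2W$, the direct part of $\langle U_{1x}\rangle$ has leading coefficient

$$
-\frac{4j}{j+3}+2j+\frac45j(j-1). \tag{29}
$$

For the reflected part, the highest angular harmonic of $q$ is

$$
j(2i)^{1-j}f\left[w^{j-1}+(-\bar w)^{j-1}\right].
$$

For $l\ge1$ the exterior potential of $fw^l$ is $-\bar w^{-l}/[4l(l+1)(l+2)]$. Applying $\partial_x^2-\partial_y^2$ turns this into $-\bar w^{-l-2}/[2(l+2)]$. By Eq. (11), the leading reflected term of $\zeta_1$ is

$$
\frac{j\rho_{j+1}}{2(j+1)}(2i)^{1-j}\left[w^{j+1}+(-\bar w)^{j+1}\right].
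$$

Lower harmonics give polynomials of lower degree. The $y$ derivative of this term at $(i\eta,1)$ is $-j\rho_{j+1}2^{-j}[(1+\eta)^j+(1-\eta)^j]$. By Eq. (28) it contributes

$$
-\frac{12j\rho_{j+1}}{(j+2)(j+3)}. \tag{30}
$$

Equation (27) is thus triangular on polynomials. Combining Eqs. (29) and (30) with its local terms gives the growth rates

$$
\boxed{\;\Lambda_j=-j(j-1)\left[\frac{7+8\beta+\rho_2}{10}+\frac1{j+3}\right]-j\left[\rho_2-\frac{12\rho_{j+1}}{(j+2)(j+3)}\right]\;} \tag{31}
$$

Two checks are available. First, the formula gives $\Lambda_1=0$, as rotational invariance demands. Second, take a wall at $r_c$, so that $Z=0$ and all $\rho_m=1$. For $\psi=y^2$, Eq. (26) is solved directly by $\zeta_1=y(r^2-1)$. This gives $\Lambda_2=-(14+8\beta)/5$, in agreement with Eq. (31).

The second bracket in Eq. (31) is nonnegative by Eq. (13). All modes with $j\ge2$ therefore decay if $7+8\beta+\rho_2\ge0$. Otherwise the modes of large $j$ grow. The stability criterion is

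$$
\alpha\ge\alpha_f-\frac{7+\rho_2}{8}\,K . \tag{32}
$$

Stability here refers to these normal modes, which span the polynomials and hence a dense set of smooth displacements. Without mean flow the threshold would be $\alpha=\alpha_f$. At $\sigma=0.87$ the mean flow lowers it by more than $8$.

Ramps are often used to weaken the orienting effect of a sidewall [7]. The mean flow, however, gives a noncircular ramp an orienting effect of its own. Consider

$$
f=1-\frac{x^2}{a^2}-\frac{y^2}{b^2}
$$

in an open layer, with straight rolls $\hat n=(\cos\varphi,\sin\varphi)$ and $\varphi=\varphi(t)$. Let $x_1$ and $x_2$ be coordinates along $\hat n$ and $\hat z\times\hat n$, and let subscripts denote derivatives. As before, $\zeta=-\Phi_{12}$.

Inside the ellipse the potential is the Ferrers polynomial [14]. It is even, of degree four, and has quartic part

$$
-\frac{ab}{8}\int_0^\infty\left(\frac{x^2}{a^2+u}+\frac{y^2}{b^2+u}\right)^2\frac{du}{\sqrt{(a^2+u)(b^2+u)}} .
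$$

With $J=(a+b)^{-2}$ this gives $\Phi_{xxyy}=-2J$. Poisson's equation then gives $\Phi_{xxxx}=2J-2a^{-2}$ and $\Phi_{yyyy}=2J-2b^{-2}$. Writing $c=\cos\varphi$ and $s=\sin\varphi$, we have

$$
\begin{aligned}
\Phi_{1122}&=-2\left[J+(a^{-2}+b^{-2}-8J)c^2s^2\right],\\
\Phi_{1222}&=-2cs\left[(b^{-2}-4J)c^2-(a^{-2}-4J)s^2\right],\\
f_{11}&=-2(a^{-2}c^2+b^{-2}s^2),\qquad f_{12}=-2cs\,(b^{-2}-a^{-2}).
\end{aligned}
$$

Take $S=x_1$ and $\lambda=\kappa(t)f^2$, which satisfy Eq. (7) and the edge condition. Equation (8) becomes

$$
\dot\varphi\,x_2-\Phi_{1122}x_1-\Phi_{1222}x_2=2\kappa\,(f_{11}x_1+f_{12}x_2).
$$

This holds identically if $\kappa=-\Phi_{1122}/2f_{11}$ and $\dot\varphi=\Phi_{1222}-\Phi_{1122}f_{12}/f_{11}$. Substituting and factoring gives

$$
\dot\varphi=-\frac{2(a-b)}{(a+b)^2}\;\frac{b\cos^2\varphi+a\sin^2\varphi}{b^2\cos^2\varphi+a^2\sin^2\varphi}\;\sin2\varphi . \tag{33}
$$

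This is an exact solution of the nonlinear Eqs. (7)–(9), and it is independent of $\alpha$ and $\alpha_f$. The rolls remain straight while they turn. For $a>b$, every initial orientation other than $\varphi=\pm\pi/2$ relaxes to rolls parallel to the short axis. The time required is of order $g_o\Gamma^2/(\gamma k_c^2\epsilon_0)$ vertical diffusion times. Without mean flow, straight rolls of every orientation are stationary at this order.

## V. Conclusion

The mean flow and wavenumber of rolls bounded by a radial ramp have been obtained in closed form, to first order in $\epsilon_0$ at large aspect ratio. Two mechanisms act. Reflection from the subcritical annulus produces a uniform strain that compresses the central rolls. Flow along the ramp expands the rolls that meet it obliquely. The second mechanism cannot be removed by changing the profile, moving the wall or enlarging the cell, so the unique selection of two-dimensional theory does not survive in a ramped cylinder.

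For a paraboloidal ramp the same equations give explicit growth rates and a sharp stability criterion. For an elliptical ramp they give an exact law for the rotation of the rolls.

The theory requires both $\epsilon_0\Gamma^2\gg1$ and $\epsilon_0$ small. At $\epsilon_0=0.171$, the largest value simulated in Ref. [6], the natural expansion parameter $K\epsilon_0/k_c$ is about $0.5$, so only qualitative agreement can be expected there. We have not calculated the stability for general profiles. The very large roll expansion measured closest to threshold [5] far exceeds the bound in Eq. (22) and remains unexplained.

Equation (21) offers a direct test. It predicts the difference between two measurable wavenumbers from the ramp profile and known coefficients, with no adjustable parameter.
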